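\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\Large\sc The Spectrum of the Massless Relativistic\\ Harmonic Oscillator by Counting Zeroes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
L\H{o}rinczi and Ma{\l}ecki showed that the eigenvalues of $(-d^2/dx^2)^{1/2}+x^2$ are simple and are
given by the zeroes of the Airy function and its derivative, and they computed the Fourier transforms of
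the eigenfunctions. We prove this theorem by counting the zeroes of the explicit solutions. The argument
needs no compactness, no prior construction of a self-adjoint operator, and no a priori estimate of
eigenfunctions. We also give a short proof that the normalized eigenfunctions are uniformly bounded, with
the sharp rate $n^{-1/6}$.
\end{abstract}

\section{Introduction}

Few non-local Schr\"odinger operators can be diagonalized explicitly, and those that can are used as tests
of the general theory. A basic example is the massless relativistic harmonic oscillator
$$
H=\sqrt{-\frac{d^2}{dx^2}}+x^2,
$$
which describes a Cauchy process killed at rate $x^2$. Its Fourier image is $L=-d^2/d\xi^2+|\xi|$, and
eigenfunctions of $L$ are easily produced by joining two Airy functions at the origin. The work lies in
showing that these account for the whole spectrum.

Airy solutions were found by Garbaczewski and Stephanovich \cite{GS} for the ground state, and by Kowalski
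and Rembieli\'nski \cite{KR} for radial states in three dimensions. The complete solution on the line is
due to L\H{o}rinczi and Ma{\l}ecki \cite[Theorem 3.5]{LM}. They construct $H$ from a Feynman-Kac
semigroup, and take compactness, intrinsic ultracontractivity and the decay of the ground state from
\cite{KK} before passing to Fourier transforms. Since the Fourier transform is unitary, the probabilistic
estimates can be bypassed, and the simplest proof known to us runs as follows. One realizes $L$ as a
self-adjoint operator, obtains an eigenbasis from Rellich's compactness theorem and the spectral theorem,
checks that the eigenfunctions are classical solutions, and excludes the second Airy function $\Bi$ by
its growth. For the classical theory of $L$ and its half-line version see \cite[Section 2]{CHS} and
\cite[Section 4.12]{T}. Compactness and the exclusion of growing solutions also underlie the treatment of
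related non-local operators in \cite{DL,JK}.

The purpose of this note is to dispense with these four steps as well. We never analyze an unknown
eigenfunction. The $n$th explicit solution $\psi_n$ has $n-1$ zeroes, and completing a square shows that
any function vanishing at these points has Rayleigh quotient at least $\lambda_n$. Since $n-1$
homogeneous linear equations in $n$ unknowns have a non-zero solution, completeness follows
(Proposition \ref{complete}). Self-adjointness, discreteness and simplicity are then read off from the
basis. This gives our main result, Theorem \ref{main}, which contains all of \cite[Theorem 3.5]{LM}.
Apart from calculus, the diagonalization uses only Plancherel's theorem and the leading asymptotics of
$\Ai$ and $\Ai'$. As a supplement, Theorem \ref{bound} expresses each eigenfunction as an elementary
oscillatory integral. This replaces the case analysis behind the uniform bound of
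\cite[Theorem 3.13]{LM} by one integration by parts, and improves the bound to its exact order.

The ingredients are classical. The verification and normalization of the Airy solutions are as in
\cite{LM}. The square is completed by Jacobi's identity from the calculus of variations. The dimension
count, and the passage from Rayleigh quotients to completeness, follow the maximum-minimum method of
\cite[Chapter VI]{CH}. That zeroes count eigenvalues is the content of Sturm's oscillation theorem, see
\cite[Section 3]{S}, and our oscillatory integral is estimated by van der Corput's method. None of these
results is assumed below. Our contribution is to apply the count directly to the Airy solutions, whose
zeroes are known in advance, so that it takes the place of the existence theory.

Section 2 defines $H$ and relates it to the semigroup used in \cite{LM}. Section 3 contains the two
theorems and their proofs. The facts about $\Ai$ that we need are collected in Section 4.

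\section{The operator and its functional integral}

We write $(f,g)$ and $\|f\|$ for the scalar product and norm of $L^2(\R)$, and use the unitary Fourier
transform $\widehat\varphi(\xi)=(2\pi)^{-1/2}\int_\R e^{ix\xi}\varphi(x)\,dx$. The operator
$\sqrt{-d^2/dx^2}$ multiplies $\widehat\varphi$ by $|\xi|$. Let
$$
H_0=\sqrt{-\frac{d^2}{dx^2}}+x^2 \qquad\text{on}\qquad
\cD=\{\varphi\in L^2(\R):\ \xi\widehat\varphi\in L^2(\R),\ x^2\varphi\in L^2(\R)\}.
$$
This operator is densely defined and symmetric, and we define $H$ to be its closure. For
$\varphi\in\cD$,
\begin{equation}\label{fourier}
\widehat{H_0\varphi}=-\widehat\varphi\,''+|\xi|\widehat\varphi .
\end{equation}

In \cite{LM} the oscillator is instead defined through the semigroup
$$
(T_tf)(x)=\ex^x\Big[e^{-\int_0^tX_s^2ds}f(X_t)\Big],
$$
where $(X_t)_{t\geq0}$ is the Cauchy process, the L\'evy process with
$\ex^0[e^{i\xi X_t}]=e^{-t|\xi|}$. Each $T_t$ is a contraction on $L^2(\R)$, because $|T_tf|$ is at most
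the convolution of $|f|$ with a probability density. The following lemma serves only to show that the two
definitions agree.

\begin{lem}\label{FK}
Suppose $\varphi\in\cD$, $(1+|\xi|)\widehat\varphi\in L^1(\R)$, and $H_0\varphi=\lambda\varphi$ with
$\lambda>0$. Then $T_t\varphi=e^{-\lambda t}\varphi$.
\end{lem}

\begin{proof}
By Fourier inversion, $\varphi$ and $\sqrt{-d^2/dx^2}\,\varphi=(\lambda-x^2)\varphi$ are bounded and
continuous. For each $\xi$, independence of increments makes
$e^{-i\xi X_t}+|\xi|\int_0^te^{-i\xi X_s}ds$ a martingale. Integrating it against
$(2\pi)^{-1/2}\widehat\varphi(\xi)\,d\xi$ gives the martingale
$$
M_t=\varphi(X_t)+\int_0^t(\lambda-X_s^2)\varphi(X_s)\,ds .
$$
Put $Z_t=\exp\int_0^t(\lambda-X_s^2)\,ds$. The product rule gives $d(Z_t\varphi(X_t))=Z_t\,dM_t$. Thus
$Z_t\varphi(X_t)$ is a local martingale bounded by $e^{\lambda t}\|\varphi\|_\infty$, and hence a
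martingale. Taking expectations yields $e^{\lambda t}T_t\varphi=\varphi$.
\end{proof}

\section{Eigenvalues and eigenfunctions of $H$}

\subsection{Basic properties of the Airy solutions}

Let $a_k$ and $a_k'$ be the zeroes of $\Ai$ and $\Ai'$, listed in decreasing order, and set
\begin{equation}\label{lambda}
\lambda_{2k-1}=-a_k',\qquad \lambda_{2k}=-a_k,\qquad k=1,2,\ldots
\end{equation}
By Lemma \ref{airy} we have $0<\lambda_1<\lambda_2<\ldots\to\infty$, and we may define
\begin{equation}\label{psi}
\psi_n(\xi)=
\begin{cases}
\dfrac{\Ai(|\xi|-\lambda_n)}{\sqrt{2\lambda_n}\,\Ai(-\lambda_n)}, & n=1,3,5,\ldots,\\[3ex]
\dfrac{\sgn(\xi)\Ai(|\xi|-\lambda_n)}{\sqrt2\,\Ai'(-\lambda_n)}, & n=2,4,6,\ldots
\end{cases}
\end{equation}
Let $\cC$ be the space of real $f\in C^1(\R)$ such that $f$ and $f'$ are $O(e^{-|\xi|})$. For
$f,g\in\cC$ put
$$
Q(f,g)=\int_\R\big(f'g'+|\xi|fg\big)\,d\xi,\qquad Q(f)=Q(f,f).
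$$

\begin{lem}\label{basic}
The functions $\psi_n$ are orthonormal, belong to $\cC\cap C^2(\R)$, and satisfy
\begin{equation}\label{ode}
\psi_n''=(|\xi|-\lambda_n)\psi_n,\qquad Q(\psi_n,f)=\lambda_n(\psi_n,f)\quad\text{for } f\in\cC .
\end{equation}
Moreover, $\psi_n$ has exactly $n-1$ zeroes, all of them simple.
\end{lem}

\begin{proof}
Away from $0$ the differential equation is Airy's equation. The choice \eqref{lambda} makes $\psi_n$ and
$\psi_n'$ continuous at $0$, so the equation holds there too and $\psi_n\in C^2(\R)$. The decay comes from
\eqref{asymp}. Integration by parts gives the second identity in \eqref{ode}, and with it orthogonality,
since the $\lambda_n$ are distinct. By \eqref{primitive},
$$
\int_\R\Ai(|\xi|-\lambda_n)^2\,d\xi=2\Ai'(-\lambda_n)^2+2\lambda_n\Ai(-\lambda_n)^2,
$$
so $\|\psi_n\|=1$. Finally, by Lemma \ref{airy} the zeroes of $\psi_n$, for $n=2k-1$ or $n=2k$, are the
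$2k-2$ points $\pm(a_j+\lambda_n)$ with $j<k$, together with the origin when $n=2k$. They are simple
because the zeroes of $\Ai$ are.
\end{proof}

\begin{lem}\label{jacobi}
If $f\in\cC$ vanishes at every zero of $\psi_n$, then $Q(f)\geq\lambda_n\|f\|^2$.
\end{lem}

\begin{proof}
Away from the zeroes, $w=\psi_n'/\psi_n$ satisfies $w'=|\xi|-\lambda_n-w^2$, whence
$$
f'^2+(|\xi|-\lambda_n)f^2=(f'-wf)^2+(wf^2)'\geq(wf^2)'.
$$
Integrate over each of the $n$ intervals on which $\psi_n\neq0$, and add. The boundary terms vanish: near
a zero $z$ we have $w=O(|\xi-z|^{-1})$ and $f^2=O(|\xi-z|^2)$, while at infinity $w=O(|\xi|^{1/2})$ by
\eqref{asymp} and $f$ decays exponentially.
\end{proof}

\subsection{Eigenvalues}

We can now show that no eigenfunction is missing from the list \eqref{psi}.

\begin{prop}\label{complete}
The functions $\psi_n$ form an orthonormal basis of $L^2(\R)$.
\end{prop}

\begin{proof}
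Fix $f\in\cC$ and $n\geq1$, and let $r=f-\sum_{j<n}(f,\psi_j)\psi_j$. By \eqref{ode}, the functions
$r,\psi_1,\ldots,\psi_{n-1}$ are pairwise orthogonal both in $L^2(\R)$ and with respect to $Q$. In
particular, $Q(r)\leq Q(f)$. Choose real numbers $c_0,\ldots,c_{n-1}$, not all zero, so that
$$
g=c_0r+c_1\psi_1+\ldots+c_{n-1}\psi_{n-1}
$$
vanishes at the $n-1$ zeroes of $\psi_n$. Lemma \ref{jacobi} gives
$$
0\leq Q(g)-\lambda_n\|g\|^2=c_0^2\big(Q(r)-\lambda_n\|r\|^2\big)-\sum_{j=1}^{n-1}c_j^2(\lambda_n-\lambda_j).
$$
As $\lambda_j<\lambda_n$, this forces $c_0\neq0$ and then $Q(r)\geq\lambda_n\|r\|^2$. Hence
$\|r\|^2\leq Q(f)/\lambda_n\to0$ as $n\to\infty$. The closed span of the $\psi_n$ therefore contains
$\cC$, whose complex span is dense in $L^2(\R)$.
\end{proof}

\begin{thm}\label{main}
The operator $H$ is self-adjoint, and $e^{-tH}=T_t$ for $t\geq0$. Its spectrum consists of the eigenvalues
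$$
\lambda_{2k-1}=-a_k',\qquad\lambda_{2k}=-a_k,\qquad k=1,2,\ldots,
$$
which increase strictly and are all simple. The normalized eigenfunctions $\varphi_n$ form a basis of
$L^2(\R)$, with $\varphi_{2k-1}$ even and $\varphi_{2k}$ odd. Up to constant factors of modulus one, their
Fourier transforms are the functions $\psi_n$ in \eqref{psi}.
\end{thm}

\begin{proof}
Define $\varphi_n$ by $\widehat{\varphi_n}=\psi_n$. These functions have the stated parity, and they form
an orthonormal basis by Proposition \ref{complete}. Since $\xi\psi_n$ and $\psi_n''$ lie in $L^2(\R)$, we
have $\varphi_n\in\cD$, and $H_0\varphi_n=\lambda_n\varphi_n$ by \eqref{fourier} and \eqref{ode}.

Let $\Lambda$ be the diagonal operator $\sum b_n\varphi_n\mapsto\sum\lambda_nb_n\varphi_n$, defined when
$\sum\lambda_n^2|b_n|^2<\infty$. It is self-adjoint, and its spectrum consists of the simple eigenvalues
$\lambda_n$. Symmetry gives $(H_0\varphi,\varphi_n)=\lambda_n(\varphi,\varphi_n)$ for $\varphi\in\cD$, so
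$H_0\subset\Lambda$. Taking partial sums shows that $\Lambda\subset H$. Hence $H=\Lambda$. Lastly, by
Lemma \ref{FK} the bounded operators $T_t$ and $e^{-tH}$ agree on the basis $(\varphi_n)$.
\end{proof}

\begin{rem}
The result does not depend on how the eigenvalue equation is interpreted. Cutting off and mollifying shows
that $C_0^\infty(\R)$ is dense in $\cD$ for the norm $\|\varphi\|+\|\varphi'\|+\|x^2\varphi\|$, so it is
a core for $H$. Thus $H$ is the only self-adjoint extension from $C_0^\infty(\R)$. Every $L^2$ solution
of $\sqrt{-d^2/dx^2}\,\varphi+x^2\varphi=\lambda\varphi$ in the sense of distributions lies in the domain
of $H^*=H$, and so is a multiple of some $\varphi_n$.
\end{rem}

\subsection{Eigenfunctions}

This subsection is not needed for Theorem \ref{main}. We keep the choice $\widehat{\varphi_n}=\psi_n$ and
write $\theta_n(x)=x^3/3-\lambda_nx$. For odd $n$ put $\varepsilon_n=1$ and
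$\rho_n(x)=x/\sqrt{\lambda_n}$. For even $n$ put $\varepsilon_n=i$ and $\rho_n(x)=1$.

\begin{thm}\label{bound}
For all $n\geq1$ and $x\in\R$ we have, as an improper integral,
\begin{equation}\label{formula}
\varepsilon_n\varphi_n(x)=\frac1{\sqrt\pi}\int_x^\infty\rho_n(s)\cos\big(\theta_n(s)-\theta_n(x)\big)\,ds .
\end{equation}
Furthermore,
$$
\frac{\sqrt3}{4}\,\lambda_n^{-1/4}\leq\|\varphi_n\|_\infty\leq\frac{8}{\sqrt\pi}\,\lambda_n^{-1/4}.
$$
In particular, the eigenfunctions are uniformly bounded, and $\|\varphi_n\|_\infty$ is of order
$n^{-1/6}$.
\end{thm}

\begin{proof}
We drop the index $n$ and let $F(x)=\int_0^\infty\psi(\xi)e^{ix\xi}d\xi$. Multiplying the differential
equation in \eqref{ode} by $e^{ix\xi}$ and integrating by parts over $(0,\infty)$ gives
$$
F'(x)+i\theta'(x)F(x)=-x\psi(0)-i\psi'(0)=-\frac{\varepsilon}{\sqrt2}\,\rho(x).
$$
Since $F(x)\to0$ as $x\to\infty$, it follows that
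$$
F(x)=\frac{\varepsilon}{\sqrt2}\,e^{-i\theta(x)}\int_x^\infty\rho(s)e^{i\theta(s)}\,ds .
$$
By parity $\varphi=(2\pi)^{-1/2}(\overline F+\varepsilon^2F)$, which is \eqref{formula}.

For the upper bound we may take $x\geq0$. Put $b=\sqrt\lambda$ and $\delta=b^{-1/2}$, so that
$\delta<1<b$ because $\lambda_1>1$. On $[b-\delta,b+\delta]$ we have $|\rho|\leq2$, so this interval
contributes at most $4\delta$ to $\int_x^\infty\rho e^{i\theta}ds$. On each of $[0,b-\delta]$ and
$[b+\delta,\infty)$, the function $m(s)=\rho(s)/\theta'(s)=\rho(s)/(s^2-b^2)$ is monotone, does not change
sign, and satisfies $|m(s)|\leq(b|s-b|)^{-1}\leq\delta$. On any subinterval $[\alpha,\beta]$, integration
by parts therefore gives
$$
\Big|\int_\alpha^\beta\rho e^{i\theta}ds\Big|=\Big|\int_\alpha^\beta m\,(e^{i\theta})'ds\Big|
\leq|m(\alpha)|+|m(\beta)|+|m(\beta)-m(\alpha)|\leq2\delta .
$$
The three contributions add up to at most $8\delta=8\lambda^{-1/4}$.

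For the lower bound, note that $\int x^2|\varphi|^2dx\leq(H\varphi,\varphi)=b^2$. Hence
$\int_{-2b}^{2b}|\varphi|^2dx\geq3/4$, and so $4b\|\varphi\|_\infty^2\geq3/4$. The last assertion follows
from $\lambda_n\sim(3\pi n/4)^{2/3}$.
\end{proof}

\section{Appendix: Airy functions}

We use the following standard facts \cite[Section 10.4]{AS}. The function $\Ai$ is a real solution of
$\Ai''(t)=t\Ai(t)$ with infinitely many real zeroes, and
\begin{equation}\label{asymp}
\Ai(t)\sim\frac{e^{-\frac23t^{3/2}}}{2\sqrt\pi\,t^{1/4}},\qquad \Ai'(t)\sim-\sqrt t\,\Ai(t),
\qquad t\to\infty .
\end{equation}
Theorem \ref{bound} also uses the value $a_1'=-1.018\ldots$ and the relations
$-a_k\sim-a_k'\sim(3\pi k/2)^{2/3}$, from the same source.

Differentiation and \eqref{asymp} show that
\begin{equation}\label{primitive}
E(t):=\Ai'(t)^2-t\Ai(t)^2=\int_t^\infty\Ai(s)^2\,ds>0 .
\end{equation}
The interlacing of zeroes is well known, and we include its proof for completeness.

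\begin{lem}\label{airy}
The zeroes of $\Ai$ are simple, and $0>a_1'>a_1>a_2'>a_2>\ldots\to-\infty$.
\end{lem}

\begin{proof}
Since $E>0$, the zeroes of $\Ai$ are simple and those of $\Ai'$ are negative. The zeroes of $\Ai$ are thus
isolated, and they are bounded above by \eqref{asymp}, so they form a sequence $a_1>a_2>\ldots\to-\infty$.
By Rolle's theorem, $\Ai'$ has a zero in $(a_1,\infty)$ and in each $(a_{k+1},a_k)$. It has only one in
each of these intervals, because $(\Ai'/\Ai)'=-E/\Ai^2<0$ there.
\end{proof}

\end{document}
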